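\documentclass{amsart}
\title[Type change across a light-like line]{%
A short proof of the existence of zero mean curvature surfaces
which change type across a light-like line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}

\begin{document}
\begin{abstract}
 The first zero mean curvature surfaces in Lorentz-Minkowski
 $3$-space that change causal type across a light-like line were
 constructed as power series by Fujimori, Kim, Koh, Rossman, Shin,
 Umehara, Yamada and Yang.
 We prove the convergence of these series in less than a page, using
 only the triangle inequality and induction. In particular, the
 Cauchy-Kovalevski theorem is not needed.
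 The proof gives an explicit domain of convergence, over which the
 graph contains the whole light-like line.
\end{abstract}
\maketitle

\section*{Introduction}
Let $(\R^3_1;t,x,y)$ be the Lorentz-Minkowski $3$-space of signature
$(-++)$. A graph $t=f(x,y)$ is called a
\emph{zero mean curvature surface} if
\begin{equation}\tag{$*$}\label{zm}
  (1-f_y^2)f_{xx}+2f_xf_yf_{xy}+(1-f_x^2)f_{yy}=0.
\end{equation}
It is space-like, light-like or time-like at a point according as
$1-f_x^2-f_y^2$ is positive, zero or negative there.
By a theorem of Klyachin \cite{Kl}, the type can change only along a
non-degenerate null curve or along a light-like line.
Surfaces of the first kind come from the Bj\"orling formula
(cf.\ \cite{G}, \cite{Kl}).
The first surfaces of the second kind were found in
\cite[Theorem 1.1]{OJM} as formal power series solutions of
\eqref{zm}, and the whole difficulty there is to prove convergence.
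Further examples were later obtained by Hashimoto and Kato \cite{HK}
by means of bicomplex extensions.

We know of two proofs of convergence.
\begin{itemize}
 \item The original one (\cite{OJM}, corrected in \cite{Err})
   establishes three pointwise bounds on the coefficients by
   induction, estimating several single and double sums by integrals.
   As Akamine, Umehara and Yamada \cite{AUY} observed, it gives
   convergence along the entire line.
 \item Umehara and Yamada \cite{UY} obtain all real analytic germs of
   solutions at a light-like point from the Cauchy-Kovalevski theorem,
   and then find the line by a uniqueness argument for ordinary
   differential equations. The germs of \cite{OJM} correspond to the
   data $f(x,0)=0$, $f_y(x,0)=1+cx^3$. This is the shorter route, but
   it leaves the convergence to the Cauchy-Kovalevski theorem and
   describes the surface only near one point.
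\end{itemize}

The purpose of this paper is to give a short proof that needs no
existence theorem and works along the entire line.
It rests on the fact that every monomial $x^ky^j$ of $f-y$ satisfies
$k\le 3j$. When a series is measured by the absolute values of its
coefficients, a derivative in $x$ is then controlled by a derivative
in $y$. So two integrations in $y$ make up for any second derivative,
just as for an ordinary differential equation.

The argument is a form of Cauchy's method of majorants. Coefficient
norms combined with linear bounds on degrees are a familiar tool; see
for example \cite{GG}. That the coefficient of $x^k$ vanishes at $y=0$
to an order growing linearly in $k$ is already visible in the
estimates of \cite[Proposition 1.3]{OJM}. Our contribution is to
obtain this fact first, by counting exponents, and to use it to
estimate the equation as a whole.

In Section~\ref{sec:main}, we recall the formal solution, state the
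theorem, and deduce it from one inequality
(Proposition~\ref{prop:key}), which is proved in
Section~\ref{sec:proof}.
The appendix shows, as a supplement, that the surfaces are mutually
non-congruent.

\section{The Main Theorem}\label{sec:main}
Fix $c>0$. Following \cite{OJM}, we consider a formal series
\begin{equation}\label{eq:series}
  f=y+g,\qquad g=\sum_{k=3}^\infty\frac{b_k(y)}{k}x^k,
\end{equation}
subject to
\begin{equation}\label{eq:init}
  b_3(y)=3cy,\qquad b_k(0)=b_k'(0)=0\quad(k\ge4).
\end{equation}
In terms of $g$, the equation \eqref{zm} reads
\begin{equation}\label{eq:g}
  g_{yy}=\Phi(g):=
  (2g_yg_{xx}-2g_xg_{xy})
  +(g_y^2g_{xx}-2g_xg_yg_{xy})+g_x^2g_{yy}.
\end{equation}
The shape of $\Phi$ will be used repeatedly:
\begin{equation}\label{eq:shape}
 \parbox{0.82\textwidth}{\itshape
  Each of the five terms contains exactly two differentiations in $x$.
  Each quadratic term contains one differentiation in $y$, and each
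  cubic term contains two.}
\end{equation}
Since $g$ begins with $x^3$, it follows that $\Phi(g)$ is divisible by
$x^4$, and that its coefficient of $x^k$ involves only
$b_3,\dots,b_{k-1}$. As $b_3''=0$, the equation \eqref{eq:g} is
therefore equivalent to the recursion
\begin{equation}\label{eq:rec}
  b_k''=-k(P_k+Q_k-R_k)\qquad(k\ge4),
\end{equation}
where $-P_k$, $-Q_k$ and $R_k$ are the coefficients of $x^k$ in the
three groups of terms in \eqref{eq:g}. Multiplying out, one finds
\begin{gather*}
  P_k=\sum_{m+n=k+2}\frac{2(n-m+1)}{n}\,b_mb_n',\\
  Q_k=\sum_{m+n+l=k+2}\frac{2n-l+1}{mn}\,b_m'b_n'b_l,\qquad
  R_k=\sum_{m+n+l=k+2}\frac{b_mb_nb_l''}{l},
\end{gather*}
with all indices at least $3$. This is the recursion of
\cite[Section 1]{OJM}; we display these sums only to identify the
series and will not use them again.
By \eqref{eq:init} and \eqref{eq:rec}, the $b_k$ are uniquely
determined and are polynomials in $y$. So we can write
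\[
  g=\sum_{k\ge3}\sum_{j}a_{kj}x^ky^j=cx^3y-c^2x^4y^3+\cdots,
\]
where the inner sums are finite.

The following is \cite[Theorem 1.1]{OJM}, with an explicit domain.

\begin{theorem}\label{thm:main}
 For every $c>0$, the formal solution $f$ given by
 \eqref{eq:series}, \eqref{eq:init} and \eqref{eq:rec} converges to a
 real analytic solution of \eqref{zm} on the neighborhood
 \[
   U:=\{(x,y)\in\R^2\,;\,300\,c\,|x|\,(x^2+y^2)<1\}
 \]
 of the $y$-axis. Its graph contains the light-like line
 $L:=\{t=y,\ x=0\}$, and near $L$ it is space-like for $x<0$ and
 time-like for $x>0$.
 As $c$ varies, these graphs form a non-trivial $1$-parameter family
 of real analytic zero mean curvature surfaces changing type across
 $L$.
\end{theorem}

As in \cite{OJM}, the theorem carries over to higher dimensions.

\begin{corollary}
 For each $n\ge2$, the space $\R^{n+1}_1$ contains a family of zero
 mean curvature hypersurfaces whose type changes across a light-like
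 plane of dimension $n-1$.
\end{corollary}
\begin{proof}
 Take the product of the graph of $f$ with the Euclidean space
 $\R^{n-2}$. The type changes across $L\times\R^{n-2}$.
\end{proof}

We deduce the theorem from the following inequality.

\begin{proposition}\label{prop:key}
 If $r,\delta>0$ satisfy $300\,c\,r(r^2+\delta^2)\le1$, then
 \[
   \sum_{k,j}j^2|a_{kj}|\,r^k\delta^j\le 2cr^3\delta.
 \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By \eqref{eq:init}, only terms with $j\ge1$ occur in $g$. So the
 proposition shows that the power series $g$ converges absolutely on
 each rectangle $|x|<r$, $|y|<\delta$ with
 $300\,c\,r(r^2+\delta^2)\le1$. These rectangles cover $U$.
 Hence $f$ is real analytic on $U$, and it satisfies \eqref{zm}
 because it does so formally.

 Since $g-cx^3y$ is divisible by $x^4$, we have $f(0,y)=y$ and
 \[
   1-f_x^2-f_y^2=-2g_y-g_y^2-g_x^2=-x^3\bigl(2c+x\,h(x,y)\bigr)
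 \]
 with $h$ real analytic on $U$. The last factor is positive on a
 neighborhood of the $y$-axis, which gives the change of type.
 Finally, $f_y(x,0)=1+cx^3$, so the graphs are non-planar and are
 different for different $c$
 (see also Proposition~\ref{prop:cong}).
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

\begin{lemma}\label{lem:cone}
 If $a_{kj}\ne0$, then $k\le3j$.
\end{lemma}
\begin{proof}
 We use induction on $k$. For $k=3$ the only monomial is $x^3y$.
 Let $k\ge4$ and $a_{kj}\ne0$. Then $j\ge2$ by \eqref{eq:init}, and
 $x^ky^{j-2}$ occurs in $g_{yy}=\Phi(g)$. It therefore arises from two
 or three monomials $x^{k_i}y^{j_i}$ of $g$ with $k_i<k$.
 By \eqref{eq:shape}, we have $k=\sum k_i-2$ and $j-2\ge\sum j_i-2$.
 Hence $k<\sum k_i\le3\sum j_i\le3j$.
\end{proof}

Fix $r$ and $\delta$ as in the proposition. For a polynomial
$\varphi=\sum\varphi_{kj}x^ky^j$, put
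\[
  \|\varphi\|:=\sum|\varphi_{kj}|\,r^k\delta^j .
\]
This norm satisfies $\|\varphi\psi\|\le\|\varphi\|\,\|\psi\|$.
For $N\ge3$, we set
\[
  g_N:=\sum_{k=3}^N\sum_ja_{kj}x^ky^j,\qquad
  E_N:=\sum_{k=3}^N\sum_jj^2|a_{kj}|\,r^k\delta^j .
\]
Then $E_3=cr^3\delta$, and we must show that $E_N\le2E_3$ for all $N$.

\subsection*{The estimate of $\Phi(g_N)$}
Let $p+q\le2$. Applying $\partial_x^p\partial_y^q$ to a monomial
$x^ky^j$ of $g$ produces a factor at most $k^pj^q$, and
$k^pj^q\le3^pj^2$ by Lemma~\ref{lem:cone}. Thus
\[
  \|\partial_x^p\partial_y^q\,g_N\|\le\frac{3^pE_N}{r^p\delta^q}.
\]
In \eqref{eq:g}, the absolute values of the numerical coefficients add
up to $4$ for the quadratic terms, and also to $4$ for the cubic
terms. So \eqref{eq:shape} gives
\begin{equation}\label{eq:Phi}
  \|\Phi(g_N)\|\le
  \frac{36E_N^2}{r^2\delta}+\frac{36E_N^3}{r^2\delta^2}.
\end{equation}

\subsection*{The induction on $N$}
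For $4\le k\le N+1$, the coefficient of $x^k$ in $\Phi(g)$ involves
only $b_3,\dots,b_N$. Hence $j(j-1)a_{kj}$ is the coefficient of
$x^ky^{j-2}$ in $\Phi(g_N)$. For these $k$ only $j\ge2$ occurs, so
that $j^2\le2j(j-1)$. Together with \eqref{eq:Phi}, this yields
\[
  E_{N+1}\le E_3+2\delta^2\|\Phi(g_N)\|
  \le E_3+\frac{72}{r^2}\bigl(\delta E_N^2+E_N^3\bigr).
\]
Suppose that $E_N\le2E_3=2cr^3\delta$, as is true for $N=3$.
Since $cr\delta^2$ and $cr^3$ are both at most $1/300$, we get
\[
  \frac{E_{N+1}}{E_3}
  \le1+288\,cr\delta^2+576\,(cr\delta^2)(cr^3)
  \le1+\frac{288}{300}+\frac{576}{300^2}<2 .
\]
Therefore $E_N\le2E_3$ for all $N$, and Proposition~\ref{prop:key}
is proved. \qed

\appendix
\section{Non-congruence of the surfaces}
We write $f_c$ for the solution in Theorem~\ref{thm:main}.
By uniqueness of the formal solution,
$f_{s^3c}(x,y)=f_c(sx,sy)/s$ for $s>0$, so the graphs are homothetic
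to one another. The family is nevertheless non-trivial up to
isometries.

\begin{proposition}\label{prop:cong}
 If a Lorentz transformation $A$ maps the germ of the graph of $f_c$
 at the origin to that of $f_{\tilde c}$, then $c=\tilde c$.
\end{proposition}
\begin{proof}
 Both germs have the tangent plane $\{t=y\}$ at the origin.
 By \eqref{eq:init}, $f_c-y$ is $x^3y$ times an analytic function
 equal to $c$ at the origin, and likewise for $\tilde c$.
 So this plane meets each germ exactly in the light-like line $L$ and
 the space-like $x$-axis, and $A$ preserves each of these two lines.
 Consequently $A$ has the form
 \[
   (x,\ t-y,\ t+y)\longmapsto
   \bigl(\varepsilon x,\ \lambda(t-y),\ \lambda^{-1}(t+y)\bigr)
   \qquad(\varepsilon=\pm1,\ \lambda\ne0).
 \]
 For small $\xi\ne0$, the tangent plane of the graph of $f_c$ at
 $(0,\xi,0)$ is $t=(1+c\xi^3)y$, that is,
 \[
   t+y=\left(1+\frac{2}{c\xi^3}\right)(t-y).
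 \]
 Its image under $A$ is the tangent plane of the graph of
 $f_{\tilde c}$ at $(0,\varepsilon\xi,0)$. Hence
 \[
   1+\frac{2}{c\xi^3}
   =\lambda^2\left(1+\frac{2\varepsilon}{\tilde c\,\xi^3}\right)
 \]
 for all such $\xi$. This forces $\lambda^2=1$ and
 $\tilde c=\varepsilon c$. As $c$ and $\tilde c$ are positive,
 they are equal.
\end{proof}

\end{document}
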